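\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\LG}{\widehat{LG}}

\title{Reparameterization-Equivariant Spin Structures on Loop Spaces}
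\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free loop space of a string manifold has a spin structure that is equivariant under the orientation-preserving diffeomorphisms of the circle. We settle the question whether this property characterizes string manifolds. Rationally it does: an equivariant spin structure forces the first Pontryagin class to be torsion, whatever the fundamental group is. For the proof we attach a class in degree three de Rham cohomology to every equivariant circle bundle over a loop space, and so invert transgression over the reals without using a fusion product or a connection. Integrally it does not: we construct a spin manifold that is not string and whose loop space has an equivariant spin structure. We also show that equivariance under rotations is insufficient even rationally.

\medskip
\noindent\textbf{MSC 2020}: Primary 57R15, Secondary 53C08, 55P35, 58D05, 22E67
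\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed spin manifold of dimension $n\geq 5$, and let $LM=C^\infty(S^1,M)$ be its free loop space. The loops in the spin frame bundle of $M$ form a principal $L\Spin(n)$-bundle over $LM$. Following Killingback \cite{Ki}, a \emph{spin structure on $LM$} is a lift of this bundle along the basic central extension
\begin{equation*}
1\to \mathrm{U}(1)\to \widehat{L\Spin(n)}\to L\Spin(n)\to 1 .
\end{equation*}
The manifold $M$ is called \emph{string} if the class $\frac12p_1(M)\in \h^4(M,\Z)$ vanishes. McLaughlin proved that $LM$ is spin if $M$ is string, and that the converse holds for 2-connected $M$ \cite{McL}. In general the converse fails \cite{PW}, and one has to ask for spin structures with additional properties.

The oldest candidate for such a property is symmetry. Witten's Dirac operator on $LM$ requires equivariance under rotations of loops \cite{Wi}, and Brylinski's transgression produces objects that are equivariant under the whole group
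\begin{equation*}
\D:=\mathrm{Diff}^+(S^1)
\end{equation*}
of reparameterizations \cite[Chapter 6]{Br}. A second candidate is the \emph{fusion product} of Stolz and Teichner \cite{ST}, which relates the three loops formed by three paths with common end points. Waldorf \cite{Wa16,Wa15} and Kottke and Melrose \cite{KM} proved that spin structures with fusion products do characterize string manifolds; we refer to the introduction of \cite{Wa16} for the history of the problem. To our knowledge it has remained open whether $\D$-equivariance alone is enough. Our first result says that it is, up to torsion.

\begin{maintheorem}\label{th:A}
Let $M$ be a closed spin manifold. If $LM$ has a $\D$-equivariant spin structure, then $\frac12p_1(M)$ is a torsion class. In particular, if $\h^4(M,\Z)$ is torsion-free, then $M$ is string if and only if $LM$ has a $\D$-equivariant spin structure.
\end{maintheorem}

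There is no assumption on the homotopy groups of $M$. Theorem \ref{th:A} appears in Section \ref{sec:string} as Theorem \ref{th:string}, and it has a version for principal bundles (Theorem \ref{th:obstruction}).

Since $\D$ is homotopy equivalent to the rotation group, equivariant singular cohomology does not distinguish between the two symmetries, and we will see that it cannot prove Theorem \ref{th:A}. The obstruction is instead found in the Taylor expansion of the $\D$-action along the constant loops. We extract it in the following form.

\begin{maintheorem}\label{th:B}
Let $N$ be a closed Riemannian manifold, and let $\mathrm{Pic}_\D(LN)$ be the group of isomorphism classes of $\D$-equivariant circle bundles over $LN$. Then there is a homomorphism
\begin{equation*}
\rho:\mathrm{Pic}_\D(LN)\to \h^3(N,\R)
\end{equation*}
that commutes with restriction to closed totally geodesic submanifolds, and that sends the transgression of a gerbe with connection to the class of its curvature.
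\end{maintheorem}

Thus the equivariant circle bundle of a gerbe determines its Dixmier--Douady class modulo torsion. The inverses to transgression used in \cite{Wa16,Wa15,KM} are integral, but they depend on a fusion product. For formal loop spaces of algebraic varieties, Kapranov and Vasserot \cite{KV} recover closed 2-forms from functions on loops; there, a factorization property takes the place of fusion.

We define $\rho$ in three steps. First, we restrict an equivariant circle bundle to small geodesic polygons. Equivariance makes these restrictions compatible with cyclic relabelling and with the insertion of edges of length zero, and so yields a cocycle on a category of polygons. Second, we differentiate this cocycle with respect to the vertices and obtain differential forms on $N$. Third, we select a linear combination of these forms that is closed. Its existence is a vanishing theorem for the homology of the category of polygons, which we prove in Section \ref{sec:polygons}. Theorem \ref{th:B} is then proved in Section \ref{sec:regression} as Theorem \ref{th:regression}.

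In Section \ref{sec:lifting} we solve the equivariant lifting problem for all principal bundles over closed negatively curved manifolds (Theorem \ref{th:negative}). This shows that neither the conclusion nor the symmetry assumption of Theorem \ref{th:A} can be improved in the obvious way.

\begin{maintheorem}\label{th:C}
\begin{enumerate}
\item[(i)] There is a closed spin manifold $M$ that is not string, such that $LM$ has a $\D$-equivariant spin structure.
\item[(ii)] There is a closed spin manifold $M$ with $p_1(M)$ of infinite order, such that $LM$ has a rotation-equivariant spin structure.
\end{enumerate}
\end{maintheorem}

The two manifolds are constructed in Examples \ref{ex:torsion} and \ref{ex:rotation}. By Theorems \ref{th:A} and \ref{th:C}, the three conditions ``$M$ is string'', ``$LM$ is $\D$-equivariantly spin'' and ``$LM$ is rotation-equivariantly spin'' are strictly decreasing in strength.

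\section{Equivariant Bundles and Lifts over Loop Spaces}\label{sec:review}

In this section we fix our terminology and recall the disc model of the basic central extension. We write $S^1=\R/\Z$ and $\e(t):=\exp(2\pi\mathrm{i}t)$. The letters $M$ and $N$ denote closed connected manifolds, and $L_0N\subset LN$ is the component of contractible loops. The group $\D$ acts on $LN$ from the right by composition.

An \emph{equivariant circle bundle} over $LN$ (or $L_0N$) is a smooth principal $\mathrm{U}(1)$-bundle together with an action of $\D$ by smooth bundle automorphisms that covers this action. Our obstructions do not use any regularity in the variable $\varphi\in\D$, and the actions we construct are smooth in $\varphi$. Hence the results hold whether or not such regularity is made part of the definition.

\begin{definition}\label{def:transgressed}
Let $H\in\Omega^3(N)$ be closed. An equivariant circle bundle $Q$ over $LN$ is \emph{transgressed from $H$} if there are an open cover $(U_\alpha)$ of $N$, forms $B_\alpha\in\Omega^2(U_\alpha)$ and $A_{\alpha\beta}\in\Omega^1(U_\alpha\cap U_\beta)$, and smooth $\D$-invariant sections $\sigma_\alpha$ of $Q$ over $LU_\alpha$, such that
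\begin{equation*}
\dd B_\alpha=H,\qquad \dd A_{\alpha\beta}=B_\beta-B_\alpha,\qquad
\sigma_\beta(\gamma)=\sigma_\alpha(\gamma)\cdot \e\Big(\int_\gamma A_{\alpha\beta}\Big).
\end{equation*}
\end{definition}

These data can be restricted to any refinement of the cover. With the appropriate sign convention, the transgression of a gerbe with connection and curvature $H$ \cite[Section 6.2]{Br} is transgressed from $H$: the sections $\sigma_\alpha$ come from local trivializations of the gerbe. Our proofs only need the following explicit case.

Suppose that $\pi_2(N)=0$, and that the closed 3-form $H$ has integral periods on $\pi_3(N)$. Let $Q_H$ be the set of pairs $(u,z)$ of a smooth map $u:D^2\to N$ and an element $z\in\mathrm{U}(1)$, modulo the relation
\begin{equation*}
(u,z)\sim\Big(u',\,z\cdot\e\Big(\int_{[0,1]\times D^2}h^*H\Big)\Big)
\end{equation*}
for every smooth homotopy $h$ from $u$ to $u'$ relative to the boundary. This is a circle bundle over $L_0N$, whose smooth local sections come from smooth families of discs. We let $\varphi\in\D$ act by $[u,z]\varphi:=[u\circ\Phi,z]$, where $\Phi:D^2\to D^2$ is a smooth extension of $\varphi$. This respects the relation because $\Phi$ has degree one. It does not depend on $\Phi$, because the linear homotopy between two extensions factors through $D^2$.

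Now let $G$ be a compact, simple, simply connected Lie group, with left and right invariant Maurer--Cartan forms $\theta$ and $\bar\theta$. We normalize the invariant inner product on its Lie algebra so that
$\Omega:=-\frac16\langle\theta\wedge[\theta\wedge\theta]\rangle$
represents a generator of $\h^3(G,\Z)$. Since $G$ is 2-connected, $Q_\Omega$ is defined over all of $LG$.

\begin{lemma}\label{lem:wzw}
The bundle $Q_\Omega$ is transgressed from $\Omega$.
\end{lemma}

\begin{proof}
We choose a good cover $(U_\alpha)$ of $G$, and forms $B_\alpha$ and $A_{\alpha\beta}$ as in Definition \ref{def:transgressed}. For $\gamma\in LU_\alpha$ we set $\sigma_\alpha(\gamma):=[u,\e(\int u^*B_\alpha)]$, where $u$ is a disc in $U_\alpha$ with boundary $\gamma$. By Stokes' theorem this is independent of $u$ and has the required transition functions. It is invariant because $\int(u\circ\Phi)^*B_\alpha=\int u^*B_\alpha$.
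\end{proof}

Let $\pi:P\to M$ be a principal $G$-bundle with action map $a:P\times G\to P$, and let $A$ be a connection with curvature $F$. We denote by $\lambda(P)\in\h^4(M,\Z)$ the characteristic class that corresponds to the generator $[\Omega]$. Its image in real cohomology is represented by $\langle F\wedge F\rangle$. The Chern--Simons form $\CS\in\Omega^3(P)$ restricts to $\Omega$ on the fibres and satisfies \cite[Section 1]{Fr}
\begin{equation}\label{eq:cs}
\dd\CS=\pi^*\langle F\wedge F\rangle
\quad\text{and}\quad
a^*\CS=\CS+\Omega+\dd\varpi_P,
\quad\text{where }\varpi_P:=\langle A\wedge\bar\theta\rangle\in\Omega^2(P\times G).
\end{equation}

\begin{lemma}[\cite{Mi,CP}]\label{lem:action}
Suppose that $H=\CS-\pi^*C$ is closed for some $C\in\Omega^3(M)$, that $\pi_2(P)=0$, and that $H$ has integral periods on $\pi_3(P)$. Then
\begin{equation}\label{eq:action}
[u,z]\cdot[g,w]:=\Big[ug,\;zw\cdot\e\Big(\int_{D^2}(u,g)^*\varpi_P\Big)\Big]
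\end{equation}
is a well-defined, $\D$-equivariant map $Q_H\times Q_\Omega\to Q_H$. For $P=G$ it is a group structure on $Q_\Omega$, and in general it is a right action of this group.
\end{lemma}

\begin{proof}
If $h$ is a homotopy from $u$ to $u'$ and $k$ is a homotopy from $g$ to $g'$, both relative to the boundary, then \eqref{eq:cs} gives
\begin{equation*}
\int(hk)^*H=\int h^*H+\int k^*\Omega+\int(u',g')^*\varpi_P-\int(u,g)^*\varpi_P .
\end{equation*}
Thus \eqref{eq:action} is well-defined. It is equivariant because $\Phi$ has degree one. The formulas $a^*A=\mathrm{Ad}_g^{-1}A+\theta_g$ and $\bar\theta_{gg'}=\bar\theta_g+\mathrm{Ad}_g\bar\theta_{g'}$ imply the identity
\begin{equation*}
\varpi_P(p,g)+\varpi_P(pg,g')=\varpi_P(p,gg')+\varpi_G(g,g')
\end{equation*}
on $P\times G\times G$, which is associativity. The element $[1,1]$ is neutral, and $[g,w]\cdot[g^{-1},1]$ lies in $\mathrm{U}(1)$, so that inverses exist.
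\end{proof}

The group $\LG:=Q_\Omega$ is Mickelsson's model of the basic central extension of $LG$ \cite{Mi}. The action of $\D$ on it is the only lift of the action on $LG$ by automorphisms of the extension, since $LG$ is perfect \cite[Proposition 3.4.1]{PS}.

\begin{definition}
A \emph{lift} of the principal $LG$-bundle $LP\to LM$ is a principal $\LG$-bundle $Q$ over $LM$ together with a smooth map $Q\to LP$ over $LM$ that is equivariant along $\LG\to LG$. A lift is \emph{$\D$-equivariant} if it is equipped with an action of $\D$ by diffeomorphisms that covers the action on $LP$ and satisfies $(q\cdot\hat g)\varphi=(q\varphi)\cdot(\hat g\varphi)$. Rotation-equivariant lifts are defined in the same way.
\end{definition}

In particular, a $\D$-equivariant lift is an equivariant circle bundle over $LP$. Equivariant lifts can be pulled back along smooth maps between the base manifolds.

\section{The Homology of Polygons}\label{sec:polygons}

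This section is purely algebraic. Its aim is the construction of the three chains of Proposition \ref{prop:chains}.

\subsection{The Category of Polygons}

The objects of the category $\Pol$ are the non-empty finite subsets $S\subset S^1$. A morphism $f:S\to S'$ is a map that extends to an element of $\D$, i.e., an injection that preserves the cyclic order. Thus $\Pol$ is a version of Connes' cyclic category \cite{Co} with only the injective morphisms.

The components of $S^1\setminus S$ are called \emph{gaps}, and form a set $\gap(S)$. Later the points of $S$ will label the edges of a polygon, and the gaps will label its vertices. A morphism $f$ induces a surjection $\gap(S')\to\gap(f(S))\cong\gap(S)$.

A \emph{module} is a functor $X$ from $\Pol$ to real vector spaces. Its homology $\h_i(X)$ is the $i$-th left derived functor of the colimit. It is computed by the complex
\begin{equation*}
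C_i(X):=\bigoplus_{S_0\to\dots\to S_i}X(S_0),
\end{equation*}
whose first two differentials are
\begin{equation}\label{eq:boundary}
\partial(f;w)=f_*w-w,\qquad
\partial(f,f';w)=(f';f_*w)-(f'f;w)+(f;w).
\end{equation}
We call a module \emph{free} if it is a direct sum of modules $R_k:=\R[\mathrm{Hom}_\Pol(S_k,-)]$, where $S_k$ has $k$ points. Free modules have no higher homology, and $\h_0(R_k)=\R$, with every basis vector representing $1$.

We need two more modules. The first is $E(S):=\R[S]$. The second is the space $V(S)$ of real functions on $\gap(S)$, on which morphisms act by pullback along the above surjections. There is an exact sequence of modules
\begin{equation}\label{eq:fourterm}
0\to\R\to V\to E\to\R\to0 .
\end{equation}
Its maps are the inclusion of the constant functions, the map that records the jump of a function at each point of $S$, and the sum of the coefficients. We denote the constant function with value one by $\mathbf 1$.

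\subsection{A Vanishing Theorem}

\begin{lemma}\label{lem:V}
We have $\h_i(V)=0$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Let $\tilde S\subset\R$ be the preimage of $S$. Let $K(S)$ be the simplicial complex with vertex set $\tilde S$ whose simplices are the sequences
\begin{equation*}
a_0<a_1<\dots<a_m\leq a_0+1 .
\end{equation*}
Consider the subcomplex spanned by finitely many, and at least two, consecutive vertices. The link of its largest vertex is a non-empty simplex. By induction this subcomplex is contractible, and hence so is $K(S)$.

It follows that the simplicial chains of $K(S)$ in degrees $m\geq1$ form a resolution of the space of reduced 0-chains. This space has the differences of consecutive vertices as a basis. The group $\Z$ acts by translation, and the reduced 0-chains and all terms of the resolution are free over $\R[\Z]$. Passing to coinvariants, we therefore get an exact sequence
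\begin{equation}\label{eq:resolution}
\dots\to Y_3(S)\to Y_2(S)\to Y_1(S)\to V(S)\to0 .
\end{equation}
The last map sends $(a_0,a_1)$ to the indicator function of the arc from $a_0$ to $a_1$. A morphism of $\Pol$ lifts to an increasing $\Z$-equivariant map, uniquely up to translation by $\Z$. Thus \eqref{eq:resolution} is a resolution of modules.

The simplices with $a_m<a_0+1$ span a copy of $R_{m+1}$ in $Y_m$, and those with $a_m=a_0+1$ span a complementary copy of $R_m$. So the resolution is free, and $\h_0(Y_m)$ has a basis $\alpha_m,\beta_m$ corresponding to the two types. All faces of a simplex of the first type are of the first type. A simplex of the second type has two outer faces of the first type, and its inner faces are of the second type. Hence the induced differential vanishes for odd $m\geq3$, and for even $m$ it is
\begin{equation*}
\alpha_m\mapsto\alpha_{m-1},\qquad \beta_m\mapsto2\alpha_{m-1}-\beta_{m-1},
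\end{equation*}
which is an isomorphism. The complex $(\h_0(Y_m))_{m\geq1}$ is thus acyclic.
\end{proof}

\begin{lemma}\label{lem:free}
The module $V^{\otimes j}\otimes E$ is free for all $j\geq0$.
\end{lemma}

\begin{proof}
For $t\neq s$ in $S$ let $v_{t,s}\in V(S)$ be the indicator function of the positively oriented arc from $t$ to $s$, and let $v_{s,s}:=\mathbf 1$. For fixed $s$ these functions form a basis of $V(S)$, and $f_*v_{t,s}=v_{f(t),f(s)}$. Thus
\begin{equation*}
(t_1,\dots,t_j,s)\mapsto v_{t_1,s}\otimes\dots\otimes v_{t_j,s}\otimes s
\end{equation*}
identifies the module $S\mapsto\R[S^{j+1}]$ with $V^{\otimes j}\otimes E$. We sort the tuples according to the coincidences among their entries and the cyclic order of the entries. The tuples of one sort, with $k$ distinct entries, span a copy of $R_k$.
\end{proof}

\begin{theorem}\label{th:vanishing}
We have $\h_i(\Lambda^jV)=0$ for all $i,j\geq1$.
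\end{theorem}

\begin{proof}
Since $\Lambda^jV$ is a direct summand of $V^{\otimes j}$, it suffices to treat the tensor powers. The case $j=1$ is Lemma \ref{lem:V}. Suppose that $X:=V^{\otimes j}$ has no higher homology, and let $Z$ be the image of $V\to E$. Tensoring \eqref{eq:fourterm} with $X$ gives two short exact sequences
\begin{equation*}
0\to X\otimes Z\to X\otimes E\to X\to0
\quad\text{and}\quad
0\to X\to X\otimes V\to X\otimes Z\to0 .
\end{equation*}
By the first one and Lemma \ref{lem:free}, $\h_i(X\otimes Z)\cong\h_{i+1}(X)=0$ for $i\geq1$. By the second one, $\h_i(X\otimes V)=0$ for $i\geq1$.
\end{proof}

We label the gaps of $S_k$ in cyclic order by $\Z/k$, and denote their indicator functions by $v_0,\dots,v_{k-1}$. We set
\begin{equation*}
z_0:=v_0\wedge v_1\in\Lambda^2V(S_3)\subset C_0(\Lambda^2V).
\end{equation*}
Exterior multiplication by $\mathbf 1$ is a morphism of modules, and hence a chain map.

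\begin{proposition}\label{prop:chains}
There are chains $z_1\in C_1(\Lambda^3V)$ and $z_2\in C_2(\Lambda^4V)$ with
\begin{equation*}
\partial z_1=\mathbf 1\wedge z_0\quad\text{and}\quad\partial z_2=\mathbf 1\wedge z_1 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $(abc)_k\in\h_0(\Lambda^3V)$ be the class of $v_a\wedge v_b\wedge v_c\in\Lambda^3V(S_k)$. It does not change when the three indices are permuted cyclically, or shifted simultaneously modulo $k$. The class of $\mathbf 1\wedge z_0$ is $(012)_3$.

Inserting a point into a gap replaces the indicator function of that gap by the sum of two new ones. Subdividing gap $2$ of $S_3$ gives
\begin{equation*}
(012)_3=(012)_4+(013)_4=2\,(012)_4 .
\end{equation*}
Subdividing gap $3$, $2$ or $1$ of $S_4$ gives, respectively,
\begin{equation*}
(012)_4=(012)_5,\qquad
(012)_4=(012)_5+(013)_5,\qquad
(012)_4=(013)_5+(023)_5=2\,(013)_5 .
\end{equation*}
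The first two equations imply $(013)_5=0$, and then the third implies $(012)_4=0$. Hence $(012)_3=0$, which shows that $z_1$ exists.

Now $\partial(\mathbf 1\wedge z_1)=\mathbf 1\wedge\mathbf 1\wedge z_0=0$. Since $\h_1(\Lambda^4V)=0$ by Theorem \ref{th:vanishing}, the chain $z_2$ exists as well.
\end{proof}

We fix $z_1$ and $z_2$ for the rest of the paper.

\section{From Equivariant Circle Bundles to Three-Forms}\label{sec:regression}

In this section $N$ is a closed Riemannian manifold, and $Q$ is an equivariant circle bundle over $LN$. We cover $N$ by small, strongly convex open balls $U_\alpha$. Their non-empty intersections are contractible. Two points of a ball are joined by a unique minimizing geodesic, which stays in the ball and depends smoothly on the two points.

We use Thurston's theorem that the identity component of the group of compactly supported smooth diffeomorphisms of a connected manifold is perfect \cite{Th,Ba}. We only need it for an open interval and for the circle.

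\subsection{Restriction to Polygons}

For $S\in\Pol$ let $W_S\subset N^{\gap(S)}$ be the union of the open sets $U_\alpha^{\gap(S)}$. A morphism $f:S\to S'$ induces a map $f_*:W_S\to W_{S'}$ that repeats and relabels coordinates.

We fix a smooth function $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac13]$ and $\chi=1$ on $[\frac23,1]$. A \emph{schedule} for $S$ is a family $\iota=(\iota_s)_{s\in S}$ of orientation-preserving embeddings $[0,1]\to S^1$, whose images are disjoint and arranged in the cyclic order of $S$. It determines a smooth map
\begin{equation*}
\ell_\iota:W_S\to LN .
\end{equation*}
Namely, let $x^-$ and $x^+$ be the coordinates of $x\in W_S$ at the gaps before and after $s$. At time $\iota_s(t)$, the loop $\ell_\iota(x)$ is at the point with parameter $\chi(t)$ on the geodesic from $x^-$ to $x^+$. Between the images of the embeddings, the loop rests.

\begin{lemma}\label{lem:polygons}
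The circle bundles $\ell_\iota^*Q$, for all schedules $\iota$ for $S$, are canonically identified with one circle bundle $Q_S$ over $W_S$. Every morphism $f:S\to S'$ induces an isomorphism $\vartheta_f:Q_S\to(f_*)^*Q_{S'}$, and these isomorphisms are compatible with composition.
\end{lemma}

\begin{proof}
For two schedules $\iota$ and $\iota'$ there is $\varphi\in\D$ with $\varphi\circ\iota'_s=\iota_s$ for all $s$. Then $\ell_\iota(x)\circ\varphi=\ell_{\iota'}(x)$ for all $x$, so that the action of $\varphi$ is an isomorphism $\ell_\iota^*Q\to\ell_{\iota'}^*Q$.

We claim that it does not depend on $\varphi$. Any other choice is of the form $\psi\circ\varphi$, where $\psi$ is the identity on the images of all $\iota_s$. Thus $\psi$ lies in the group $\prod_J\mathrm{Diff}_c(J)$, where $J$ runs through the components of the complement of $\bigcup_s\iota_s([\frac13,\frac23])$. This group fixes the loop $\ell_\iota(x)$, which is constant on each $J$. It therefore acts on the fibre of $Q$ over $\ell_\iota(x)$ through a homomorphism to $\mathrm{U}(1)$. Since the group is perfect, the homomorphism is trivial. This proves the claim, and shows that the identifications are transitive.

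A schedule $\iota$ for $S'$ restricts along $f$ to a schedule $\iota f$ for $S$. We have $\ell_\iota(f_*x)=\ell_{\iota f}(x)$, because the additional edges are constant. This equality defines $\vartheta_f$. By the claim, $\vartheta_f$ is independent of $\iota$. Compatibility with a composition $S\to S'\to S''$ follows by using one schedule for $S''$ and its two restrictions.
\end{proof}

\subsection{Differentiation along the Diagonal}

The following is a variant of the classical map from Alexander--Spanier cochains to differential forms; see e.g.\ \cite[Section 1]{CM}. Let $U\subset N$ be open. On $U^{\gap(S)}$ the exterior derivative is the sum of the partial exterior derivatives $\dd_J$ along the factors $J\in\gap(S)$, and these anticommute. For $v\in V(S)$ we set $\dd_v:=\sum_Jv(J)\,\dd_J$. For a smooth real function $b$ on $U^{\gap(S)}$ we define
\begin{equation*}
\langle b,\,w_1\wedge\dots\wedge w_j\rangle:=\Delta^*(\dd_{w_1}\cdots\dd_{w_j}b)\in\Omega^j(U),
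\end{equation*}
where $\Delta:U\to U^{\gap(S)}$ is the diagonal. This extends linearly to $\Lambda^jV(S)$.

\begin{lemma}\label{lem:pairing}
Let $w\in\Lambda^jV(S)$ with $j\geq1$.
\begin{enumerate}
\item[(i)] If $b$ is constant, then $\langle b,w\rangle=0$.
\item[(ii)] We have $\langle b,\mathbf 1\wedge w\rangle=\dd\langle b,w\rangle$.
\item[(iii)] For $f:S\to S'$ and a function $b'$ on $U^{\gap(S')}$ we have $\langle b'\circ f_*,w\rangle=\langle b',f_*w\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and (ii) holds because $\dd_{\mathbf 1}=\dd$ commutes with $\Delta^*$. By the chain rule, pullback along $f_*$ intertwines $\dd_{f_*v}$ with $\dd_v$. Together with $f_*\circ\Delta=\Delta$ this gives (iii).
\end{proof}

An \emph{$i$-cochain} over $U$ assigns a smooth real function on $U^{\gap(S_0)}$ to each sequence $S_0\to\dots\to S_i$. We use the coboundaries
\begin{equation*}
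(\delta b)_f:=b_{S'}\circ f_*-b_S
\quad\text{and}\quad
(\delta c)_{f,f'}:=c_{f'}\circ f_*-c_{f'f}+c_f .
\end{equation*}
An $i$-cochain pairs with a chain in $C_i(\Lambda^jV)$ to give a $j$-form on $U$. By \eqref{eq:boundary} and Lemma \ref{lem:pairing} (iii),
\begin{equation}\label{eq:adjoint}
\langle\delta c,z\rangle=\langle c,\partial z\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{th:B}}

For all $\alpha$ and $S$ we choose a smooth section $s_{\alpha,S}$ of $Q_S$ over the contractible set $U_\alpha^{\gap(S)}$. Taking logarithms, we obtain a 1-cochain $c_\alpha$ over $U_\alpha$ and a 0-cochain $b_{\alpha\beta}$ over $U_\alpha\cap U_\beta$ such that
\begin{equation*}
s_{\alpha,S'}\circ f_*=\vartheta_f(s_{\alpha,S})\cdot\e(c_{\alpha,f})
\quad\text{and}\quad
s_{\beta,S}=s_{\alpha,S}\cdot\e(b_{\alpha\beta,S}).
\end{equation*}
By Lemma \ref{lem:polygons}, the cochains
\begin{equation}\label{eq:constants}
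\delta c_\alpha,\qquad c_\beta-c_\alpha-\delta b_{\alpha\beta},\qquad b_{\alpha\beta}+b_{\beta\gamma}-b_{\alpha\gamma}
\end{equation}
consist of integer constants. They pair to zero with our chains by Lemma \ref{lem:pairing} (i). We define
\begin{equation*}
H_\alpha:=\langle c_\alpha,z_1\rangle\in\Omega^3(U_\alpha)
\quad\text{and}\quad
B_{\alpha\beta}:=\langle b_{\alpha\beta},z_0\rangle\in\Omega^2(U_\alpha\cap U_\beta).
\end{equation*}

\begin{lemma}\label{lem:cocycle}
We have $\dd H_\alpha=0$, $\;H_\beta-H_\alpha=\dd B_{\alpha\beta}$, and $B_{\alpha\beta}+B_{\beta\gamma}=B_{\alpha\gamma}$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:chains}, Lemma \ref{lem:pairing} (ii), \eqref{eq:adjoint} and \eqref{eq:constants} give
\begin{align*}
\dd H_\alpha&=\langle c_\alpha,\mathbf 1\wedge z_1\rangle=\langle c_\alpha,\partial z_2\rangle=\langle\delta c_\alpha,z_2\rangle=0,\\
H_\beta-H_\alpha&=\langle\delta b_{\alpha\beta},z_1\rangle=\langle b_{\alpha\beta},\mathbf 1\wedge z_0\rangle=\dd B_{\alpha\beta}.
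\end{align*}
The third identity follows from the last cochain in \eqref{eq:constants}.
\end{proof}

Using a partition of unity we write $B_{\alpha\beta}=B_\beta-B_\alpha$ with $B_\alpha\in\Omega^2(U_\alpha)$. By Lemma \ref{lem:cocycle} the forms $\dd B_\alpha-H_\alpha$ glue to a closed 3-form on $N$, and we set
\begin{equation*}
\rho(Q):=[\dd B_\alpha-H_\alpha]\in\h^3(N,\R).
\end{equation*}

\begin{theorem}\label{th:regression}
The assignment $Q\mapsto\rho(Q)$ is a well-defined homomorphism $\mathrm{Pic}_\D(LN)\to\h^3(N,\R)$ with the following properties:
\begin{enumerate}
\item[(i)] it commutes with restriction to closed totally geodesic submanifolds;
\item[(ii)] if $Q$ is transgressed from $H$, then $\rho(Q)=[H]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The choice of logarithms has no effect on $H_\alpha$ and $B_{\alpha\beta}$. Another choice of the forms $B_\alpha$ changes the 3-form by an exact form. If we multiply the sections $s_{\alpha,S}$ by $\e(b_{\alpha,S})$, then $H_\alpha$ changes by $\dd\langle b_\alpha,z_0\rangle$, and $B_{\alpha\beta}$ changes by $\langle b_\beta,z_0\rangle-\langle b_\alpha,z_0\rangle$. We may then add $\langle b_\alpha,z_0\rangle$ to $B_\alpha$, and the 3-form stays the same. All choices can be restricted to a finer cover, transported along isomorphisms, and multiplied in tensor products. Hence $\rho$ is a well-defined homomorphism.

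Small geodesic polygons in a totally geodesic submanifold $N'$ are geodesic polygons in $N$. So the choices made for $N$ restrict to choices for a sufficiently fine cover of $N'$. This proves (i).

For (ii) we may assume that the cover of Definition \ref{def:transgressed} is our cover. Since $\sigma_\alpha$ is $\D$-invariant, the sections $\sigma_\alpha\circ\ell_\iota$ define sections $s_{\alpha,S}$ that are preserved by all $\vartheta_f$. Thus we can take $c_\alpha=0$, so that $H_\alpha=0$. On the triangle we can take
\begin{equation*}
b_{\alpha\beta,S_3}(x_0,x_1,x_2)=a(x_0,x_1)+a(x_1,x_2)+a(x_2,x_0),
\end{equation*}
where $a(x,y)$ is the integral of $A_{\alpha\beta}$ along the geodesic from $x$ to $y$. The operator $\dd_{v_0}\dd_{v_1}$ annihilates the last two summands. For the first summand $a=a(x_0,x_1)$ we have $\Delta^*\dd_{v_1}a=A_{\alpha\beta}$ and $\dd_{v_2}a=0$. Therefore
\begin{equation*}
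B_{\alpha\beta}=\Delta^*\dd_{v_0}\dd_{v_1}a=\Delta^*\dd\,\dd_{v_1}a=\dd A_{\alpha\beta}.
\end{equation*}
We can thus use the forms $B_\alpha$ of Definition \ref{def:transgressed}, and get $\dd B_\alpha-H_\alpha=H$.
\end{proof}

\section{Equivariant Lifting Problems}\label{sec:lifting}

We return to a principal $G$-bundle $P$ over a closed manifold $M$, with $G$ compact, simple and simply connected.

\subsection{The Obstruction}

\begin{theorem}\label{th:obstruction}
If $LP$ has a $\D$-equivariant lift, then $\lambda(P)$ is a torsion class.
\end{theorem}

\begin{proof}
A connection on $P$, a metric on $M$ and a bi-invariant metric on $G$ define a metric on $P$ with totally geodesic fibres. We regard the lift $Q$ as an equivariant circle bundle over $LP$, and obtain a class $\rho(Q)\in\h^3(P,\R)$.

We choose $p\in P$ and use it to identify its fibre with $G$. The constant loop at $p$ is fixed by $\D$. Since $\D$ is perfect, it also fixes every point $q\in Q$ over this loop. Thus $\hat g\mapsto q\cdot\hat g$ is an isomorphism of equivariant circle bundles from $\LG=Q_\Omega$ to $Q|_{LG}$. By Lemma \ref{lem:wzw} and Theorem \ref{th:regression}, the class $\rho(Q)$ restricts to $[\Omega]$ on the fibre.

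Since $G$ is 2-connected, the Serre spectral sequence gives an exact sequence
\begin{equation*}
\h^3(P,\R)\to\h^3(G,\R)\to\h^4(M,\R).
\end{equation*}
By \eqref{eq:cs} the second map sends $[\Omega]$ to the real image of $\lambda(P)$, up to sign. This image is therefore zero.
\end{proof}

\begin{remark}
The proof only evaluates $Q$ on small polygons. It therefore applies to lifts that are defined only over the loops of diameter less than some $\varepsilon>0$.
\end{remark}

\subsection{Lifts over Negatively Curved Manifolds}

\begin{theorem}\label{th:negative}
Suppose that $M$ has negative sectional curvature.
\begin{enumerate}
\item[(i)] The bundle $LP$ has a $\D$-equivariant lift if and only if $\lambda(P)$ is a torsion class.
\item[(ii)] The bundle $LP$ always has a rotation-equivariant lift.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' part of (i) is Theorem \ref{th:obstruction}. Since $\D$ preserves the components of $LM$, we can construct lifts over each component separately. Let $\tilde M$ be the universal cover of $M$, which is contractible.

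We start with the component $L_gM$ of an element $1\neq g\in\pi_1(M)$. By Preissmann's theorem the centralizer $Z_g$ of $g$ is infinite cyclic, so that $M_g:=\tilde M/Z_g$ is homotopy equivalent to a circle. The covering $M_g\to M$ induces a $\D$-equivariant covering $L_gM_g\to L_gM$. It is a diffeomorphism, because it induces the identity of $Z_g$ on fundamental groups. Since $G$ is connected, $P$ becomes trivial over $M_g$. Hence $LP$ is $\D$-equivariantly isomorphic over $L_gM$ to $L_gM\times LG$, and $L_gM\times\LG$ is a $\D$-equivariant lift. It remains to treat $L_0M$.

For (i), suppose that $\lambda(P)$ is torsion. Then $\langle F\wedge F\rangle=\dd C$ for some $C\in\Omega^3(M)$, and $H:=\CS-\pi^*C$ is closed. As $M$ is aspherical, we have
\begin{equation*}
\pi_1(P)=\pi_1(M),\qquad\pi_2(P)=0,\qquad\pi_3(P)=\pi_3(G).
\end{equation*}
Thus $L_0P$ is the preimage of $L_0M$, and the periods of $H$ on $\pi_3(P)$ are those of $\Omega$, which are integers. By Lemma \ref{lem:action}, $\LG$ acts on the circle bundle $Q_H$ over $L_0P$. This action covers the principal action of $LG$, extends the action of $\mathrm{U}(1)$, and is compatible with $\D$. So $Q_H$ is a $\D$-equivariant lift over $L_0M$.

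For (ii), we lift a contractible loop $\gamma$ to a loop $\tilde\gamma$ in $\tilde M$. The function $y\mapsto\int_{S^1}\mathrm{dist}(y,\tilde\gamma(t))^2\,\dd t$ is smooth and proper with positive definite Hessian. Its unique minimum, the centre of mass \cite{Ka}, therefore depends smoothly on $\tilde\gamma$. It commutes with deck transformations, and so defines a smooth, rotation-invariant map $m:L_0M\to M$.

Parallel transport along the geodesics from the centre of mass to the points $\tilde\gamma(t)$ turns a point of $P$ over $m(\gamma)$ into a loop in $P$ over $\gamma$. This is a rotation-equivariant reduction $m^*P\to LP$ of the structure group to the constant loops $G\subset LG$. Constant discs give a homomorphism $G\to\LG$, $g\mapsto[g,1]$, whose image is fixed by rotations. Hence $m^*P\times_G\LG$ is a rotation-equivariant lift over $L_0M$.
\end{proof}

\section{Application to String Manifolds}\label{sec:string}

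Let $M$ be a closed spin manifold of dimension $n\geq5$, with spin frame bundle $P$. Then $G=\Spin(n)$ is simple, $\lambda(P)=\pm\frac12p_1(M)$, and a spin structure on $LM$ is a lift of $LP$. For $n\leq4$ we use the same definition after extending the structure group to $\Spin(5)$.

Nikolaus and Waldorf showed how a string structure on $M$ transgresses to a spin structure on $LM$ \cite[Section 6]{NW}. We need the following equivariant refinement.

\begin{theorem}[\cite{Wa15}; see also \cite{KM,Ca}]\label{th:known}
If $M$ is string, then $LM$ has a $\D$-equivariant spin structure.
\end{theorem}

Combining it with Theorem \ref{th:obstruction}, we obtain Theorem \ref{th:A}.

\begin{theorem}\label{th:string}
If $LM$ has a $\D$-equivariant spin structure, then $\frac12p_1(M)$ is a torsion class. If $\h^4(M,\Z)$ is torsion-free, then such a spin structure exists if and only if $M$ is string.
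\end{theorem}

The following two examples prove Theorem \ref{th:C}.

\begin{example}\label{ex:torsion}
Let $K$ be a closed, non-orientable hyperbolic 4-manifold. One is obtained from the reflection group $W$ of the right-angled 120-cell in hyperbolic 4-space, as follows. Let $x\in W^{\mathrm{ab}}=(\Z/2)^{120}$ be the sum of three standard generators that do not all commute. Every torsion element of $W$ is conjugate to a product of commuting standard generators. So the preimage of $\{0,x\}$ in $W$ is torsion-free, has finite index, and contains orientation-reversing elements.

We have $\h^4(K,\Z)=\Z/2$, generated by the pullback of a generator along the map $K\to S^4$ that collapses the complement of a disc. Let $\xi$ be the pullback of the quaternionic Hopf bundle along this map. It is a real spin vector bundle of rank four, with $\frac12p_1(\xi)$ of order two and $w_4(\xi)\neq0$.

We choose a vector bundle $\nu$ such that $TK\oplus\nu$ is trivial, and let
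\begin{equation*}
r:M\to K
\end{equation*}
be the sphere bundle of $\nu\oplus\xi\oplus\R$. Then $TM$ is stably isomorphic to $r^*\xi$, which makes $M$ a spin manifold. Since $r$ has a section, $\frac12p_1(M)$ has order two and $w_4(M)\neq0$. In particular, $M$ is not string.

For large $k$, the extension $P_k$ of the frame bundle $P$ to $\Spin(k)$ is the pullback of a bundle over $K$ whose class $\lambda$ is torsion. By Theorem \ref{th:negative} (i), $LP_k$ has a $\D$-equivariant lift. The inclusion $\Spin(n)\subset\Spin(k)$ is an isomorphism on $\pi_3$, so that the basic central extension of $L\Spin(k)$ restricts to the one of $L\Spin(n)$. The restriction of the lift to $LP\subset LP_k$ is thus a $\D$-equivariant spin structure on $LM$.
\end{example}

\begin{example}\label{ex:rotation}
Let $M$ be the quotient of complex hyperbolic 3-space by a torsion-free cocompact lattice in $\mathrm{SU}(3,1)$; such lattices exist by \cite{Bo}. The tautological line bundle $L$ descends to $M$. As a smooth complex vector bundle, $TM\oplus\mathbb{C}$ is the tensor product of $L^{-1}$ with a flat $\mathrm{SU}(3,1)$-bundle of rank four. With $l:=c_1(L)$ we get $c_1(M)=-4l$, so that $M$ is spin. In real cohomology we get $p_1(M)=4l^2$, which is non-zero because $l$ is a Kähler class.

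By Theorem \ref{th:negative} (ii), $LM$ has a rotation-equivariant spin structure. By Theorem \ref{th:string}, it has no $\D$-equivariant one.
\end{example}

\begin{remark}
A $\D$-equivariant spin structure on $LM$ can only exist if $p_1(M)$ is torsion and a rotation-equivariant spin structure exists. By Theorem \ref{th:negative} these two conditions are sufficient for negatively curved $M$, and by Theorem \ref{th:string} they are sufficient if $\h^4(M,\Z)$ is torsion-free. We have not determined whether they are sufficient for every $M$.
\end{remark}

\end{document}
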